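\documentclass[aps,twocolumn,prb]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Exact bottlenecks in a Floquet quantum circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random phase circuit, whose qubit version was found numerically to lie near the transition between ergodic and many-body localized (MBL) phases. We identify a type of bottleneck, the nearly frozen site, that can be treated exactly at every coupling strength. For qubits, we prove that the butterfly velocity vanishes, that R\'enyi entropies of index $n>1$ grow at most as $t^{1/2}$, and that the Thouless time of the averaged form factor is exponential in the system size along a sequence of sizes. With real scrambling gates, the entanglement bound improves to $t^{1/3}$.
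\end{abstract}
\maketitle

\section{Introduction}
A disordered quantum chain may either thermalize or enter an MBL phase (see Ref.~\onlinecite{review} for a review). Near the transition, its dynamics is thought to be governed by rare bottlenecks. In the coarse-grained theory of Nahum, Ruhman and Huse~\cite{nrh}, each bottleneck has a rate $\gamma$, distributed as $\mathbb P(\gamma\le x)\sim x^b$. Entanglement then grows as $t^{b/(b+1)}$, and operators spread sub-ballistically when $b<1$.

Mac\'e~\cite{mace} applied this theory to the qubit version of the random phase circuit of Chan, De Luca and Chalker~\cite{cdc}. Exact diagonalization of up to 18 qubits indicated that the circuit with uniformly distributed couplings is close to critical without fine tuning. This was attributed to weak bonds. Giving a bond of strength $J$ a rate of order $J^2$, up to a logarithm, leads to $b=1/2$ and to a $t^{1/3}$ growth of operator entanglement, compatible with the numerics. Fixing the couplings was argued to remove the bottlenecks.

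Turning such a picture into proofs is difficult, because a golden-rule rate normally presupposes that the surrounding chain acts as a bath. Lieb-Robinson bounds exist for weak bonds~\cite{begg} and strong on-site fields~\cite{gmn,baldwin}, but they control the amplitude of a bottleneck rather than its square. Results based on non-resonance~\cite{drghp,mll} require a small coupling. On the spectral side, the form factor is known at large local dimension, where the Thouless time is $t_{\rm Th}\sim\ln L$~\cite{cdc,chalker}, and at self-dual points~\cite{bkp}.

We show here that the circuit contains a second type of bottleneck, a site whose scrambling gate is nearly diagonal, for which the golden rule is an identity. No assumption on the rest of the chain is needed. For qubits and \emph{any} distribution of couplings, we obtain three results:
(i) the averaged form factor misses the random-matrix ramp as late as $t\sim2^{L/2}$, for infinitely many $L$;
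(ii) state and operator R\'enyi entropies of index $n>1$ grow at most as $t^{1/2}$;
(iii) the butterfly velocity is zero.
If the scrambling gates are Haar orthogonal rather than Haar unitary, we prove the $t^{1/3}$ law as an upper bound on these entropies.

Two questions raised by Ref.~\onlinecite{mace} stay open. We do not prove the exponent $1/3$ for unitary scrambling gates or for the von Neumann entropy, and we do not decide whether the uniform model thermalizes.

Sec.~\ref{sec:model} defines the circuit and the phase average on which all proofs rest. Sec.~\ref{sec:crit} treats spectral statistics, and Sec.~\ref{sec:bottle} treats entanglement and operator spreading. Sec.~\ref{sec:gates} compares different choices of gates, and Sec.~\ref{sec:concl} concludes.

\section{Model}
\label{sec:model}
We consider an open chain of $L$ sites with $q$ levels each. The Floquet operator is $U=U_2U_1$, with
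\begin{equation}
U_1=\bigotimes_j u_j,\qquad U_2=\prod_j e^{i\varphi_j(s_j,s_{j+1})},
\end{equation}
where $s_j$ is the level occupied at site $j$. The dephasing gates $\varphi_j$ are independent and identically distributed (i.i.d.). Their law is arbitrary and may be deterministic. The scrambling gates $u_j$ are i.i.d.\ and independent of the $\varphi_j$. We use two ensembles.

In the \emph{Haar circuit}, $u_j$ is Haar distributed on $U(q)$. The uniform model of Ref.~\onlinecite{mace} is the case $q=2$, $\varphi_j=-J_js_js_{j+1}$, with $s_j=\pm1$ and $J_j$ uniform. Its longitudinal fields are absorbed in $u_j$.

In the \emph{real circuit}, $q=2$ and $u_j=D_je^{-i\theta_j\sigma^y}D_j'$. Here $\theta_j$ is uniform, and $D_j,D'_j$ are diagonal with independent uniform phases. Conjugation by $\bigotimes_j D_j'$ shows that this is a layer of Haar $SO(2)$ gates followed by a dephasing layer with uniform fields.

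In both ensembles, the law of $u_j$ is invariant under left and right multiplication by diagonal unitaries.

\emph{Nearly frozen sites ---}
Given a level $a$, we define the escape rate
\begin{equation}
\gamma_j=-\ln|(u_j)_{aa}|^2 .
\end{equation}
For qubits it does not depend on $a$. In the Haar circuit, $\mathbb P(\gamma\le x)=(1-e^{-x})^{q-1}$. In the real circuit, $\gamma=-\ln\cos^2\theta$. In both cases $\gamma$ has a finite mean, and $\mathbb P(\gamma\le x)\ge cx^b$ for $0\le x\le1$, with
\begin{equation}
b=q-1\ \ \text{(Haar)},\qquad b=1/2\ \ \text{(real)} .
\end{equation}
The best bottleneck among $\ell$ sites therefore obeys
\begin{align}
\E\min_{j\le\ell}\gamma_j
&\le\int_0^1e^{-c\ell x^b}dx+(1-c)^{\ell-1}\E\gamma\nonumber\\
&\le C\ell^{-1/b}.
\label{eq:min}
\end{align}
For Haar qubits, $\gamma$ is exponentially distributed and the left-hand side equals $1/\ell$.

We will also need $\kappa_t=\sum_a\E|u_{aa}|^{2t}$, which is
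\begin{equation}
\label{eq:kappa}
\kappa_t=q\binom{t+q-1}{q-1}^{-1}
\end{equation}
in the Haar circuit. For Haar qubits, $\kappa_t=2/(t+1)$. In the real circuit, $\kappa_t=2\binom{2t}{t}4^{-t}\ge t^{-1/2}\ge 2/(t+1)$.

\emph{Phase average ---}
Fix a site $m$ and a level $a$. Let $P$ project site $m$ on that level, and set $D_w=P+w(1-P)$. We call $U(w)$ the circuit obtained by replacing $u_m$ with $D_wu_mD_w$. For $|w|=1$, this changes neither the law of the circuit nor any rate $\gamma_j$. We may thus insert an average $\langle\cdot\rangle_w$ over the unit circle inside any disorder average, even when $m$ has been selected by looking at the rates.

The operator $U(w)^t$ is a polynomial in $w$. Its constant term is the single history in which site $m$ never leaves the level $a$:
\begin{equation}
\label{eq:frozen}
U(0)^t=(u_m)_{aa}^t\,PV^t,\qquad PV=V_L\otimes P\otimes V_R .
\end{equation}
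Here $V$ is the circuit with $u_m$ replaced by the identity, and $V_L$, $V_R$ are unitaries acting to the left and to the right of $m$. This history cuts the chain exactly, whatever the couplings.

\section{Criticality}
\label{sec:crit}
\emph{Level statistics ---}
We probe the spectrum with the averaged form factor $K_L(t)=\E|\Tr\, U^t|^2$, and set $K_0=1$.

We first identify the thermal reference for qubits. Every $2\times2$ unitary has the form $De^{-i\theta\sigma^x}D'$ with $D,D'$ diagonal. Hence $U$ is conjugate to $\Delta\big(\prod_je^{-i\theta_j\sigma^x_j}\big)\Delta$ with $\Delta$ diagonal, which is a symmetric matrix. As for other kicked Ising chains~\cite{bkp}, the reference is then the circular orthogonal ensemble (COE). Its mean gap ratio is about $0.53$~\cite{dr}, rather than the unitary value $0.60$ used in Ref.~\onlinecite{mace}. Its form factor at large dimension is~\cite{mehta}
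\begin{equation}
R_L(t)=2t-t\ln(1+2t/2^L),\qquad t\le2^L .
\end{equation}
We define $t_{\rm Th}(L)$ as the last time $t\le2^L$ at which $K_L(t)$ differs from $R_L(t)$ by more than ten percent.

\begin{theorem}
\label{th:sff}
For all $m,n\ge0$ and $t\ge1$,
\begin{equation}
\label{eq:super}
K_{m+n+1}(t)\ge\kappa_t\,K_m(t)K_n(t).
\end{equation}
In both qubit circuits, for every $n\ge3$,
\begin{equation}
\max\{t_{\rm Th}(n),\,t_{\rm Th}(2n+1)\}\ge2^{n-2}.
\end{equation}
In particular, $t_{\rm Th}(L)\ge2^{(L-5)/2}$ for infinitely many $L$.
\end{theorem}

\begin{proof}
Multiply $u_{m+1}$ on the left by ${\rm diag}(w_1,\dots,w_q)$, with independent uniform phases $w_a$. The trace of $U^t$ becomes a polynomial in the $w_a$. By Parseval's identity, its mean square is the sum of the squared moduli of its coefficients. We keep only the $q$ monomials $w_a^t$. As in Eq.~\eqref{eq:frozen}, their coefficients are
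\[
(u_{m+1})_{aa}^t\,\Tr V_L^t\,\Tr V_R^t .
\]
The three factors are independent. The operator $V_L$ is an $m$-site circuit with an extra diagonal gate on its last site. That gate can be absorbed in $u_m$, so $\E|\Tr V_L^t|^2=K_m$. Likewise $\E|\Tr V_R^t|^2=K_n$. Summing over $a$ gives Eq.~\eqref{eq:super}.

Now take $t=2^{n-2}\ge2$, so that $R_n(t)>1.59\,t$. If $K_n(t)\ge0.9R_n(t)$, then
\[
K_{2n+1}(t)\ge\frac{2(1.43\,t)^2}{t+1}>2.7\,t>1.1R_{2n+1}(t).
\]
The two sizes cannot both be on the ramp at this time.
\end{proof}

The mechanism is a balance of two powers. Freezing a qubit costs a factor $2/t$, and the extra independent segment gains a ramp factor $2t$. The powers of $t$ cancel, and the remaining constant exceeds one. In this precise sense, the Haar qubit circuit is marginal without any tuning.

\emph{Growth with system size ---}
By Eq.~\eqref{eq:super}, the sequence $\kappa_tK_{n-1}(t)$ is supermultiplicative. Fekete's lemma shows that $\lambda(t)=\lim_LK_L(t)^{1/L}$ exists and that
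\begin{equation}
\label{eq:fekete}
K_n(t)\le\lambda(t)^{n+1}/\kappa_t .
\end{equation}
Garratt and Chalker~\cite{gc} found that at late times $\lambda\simeq1$ deep in the ergodic phase of a qubit circuit, and $\lambda\simeq2$ in its MBL phase.

\begin{theorem}
\label{th:lambda}
In the Haar qubit circuit,
\begin{equation}
\limsup_{t\to\infty}\ (\log_2t)\,\ln\lambda(t)\ge\ln(3/2).
\end{equation}
In the real circuit, $\limsup_{t\to\infty}\lambda(t)\ge\sqrt2$.
\end{theorem}

\begin{proof}
Let $N=2^n$. The Fej\'er kernel $F(\omega)=\sum_{|t|<2N}(1-|t|/2N)e^{it\omega}$ is nonnegative, and $F(0)=2N$. Its sum over all ordered pairs of quasienergies is thus at least $2N^2$. The term $t=0$ contributes $N^2$, so
\begin{equation}
\label{eq:sumrule}
2\sum_{t=1}^{2N}\Big(1-\frac t{2N}\Big)K_n(t)\ge N^2 .
\end{equation}

We first show that $K_n(t)=o(N^2)$ at each fixed $t\ge1$. Write $\tr$ for the normalized trace and $\|O\|^2=\tr\,O^\dagger O$. Pick $k=\lfloor n/(2t+1)\rfloor$ sites spaced by $2t+1$. Let $\mathcal E$ be the average over conjugation by products of $\sigma^z_j$ on these sites. It is an orthogonal projection that preserves the trace. The operators $\sigma_j^z(t)=U^{-t}\sigma^z_jU^t$ have disjoint supports, so
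\[
|\tr\,U^t|^2\le\|\mathcal E(U^t)\|^2=\prod_j\frac{1+C_j}{2},
\]
where the variables $C_j=\tr[\sigma_j^z(t)\sigma_j^z]$ are independent.

Let $P_\pm$ project on $\sigma^z_j=\pm1$. Then $(1-C_j)/2\ge\|P_-U^tP_+\|^2$. Apply the phase average at site $j$, with $P=P_+$. The coefficient of $w$ in $P_-U(w)^tP_+$ is the single history that flips at the last step. Parseval's identity gives
\[
\E\frac{1-C_j}2\ge\tfrac12\,\E\big[|u_{-+}|^2|u_{++}|^{2t-2}\big]\equiv p_t>0 .
\]
Hence $K_n(t)/N^2\le(1-p_t)^k$, which tends to zero.

For the real circuit, suppose that $\lambda(t)\le\lambda_0<\sqrt2$ for all $t\ge t_0$. By Eq.~\eqref{eq:fekete}, these times contribute at most $2(2N)^{3/2}\lambda_0^{n+1}=o(N^2)$ to Eq.~\eqref{eq:sumrule}. The times $t<t_0$ also contribute $o(N^2)$, a contradiction.

For the Haar circuit, suppose that $\ln\lambda(t)\le\eta/\log_2t$ for all $t\ge t_0$, with $0<\eta<\ln(3/2)$. Choose $\epsilon>0$ with $\eta<(1-\epsilon)\ln(3/2)$. Increase $t_0$ so that $\lambda(t)\le2^\epsilon$ for $t\ge t_0$. By Eq.~\eqref{eq:fekete}, the times $t_0\le t\le N^{1-\epsilon}$ contribute $O(N^{2-\epsilon})$. The later times contribute at most
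\[
e^{\frac{\eta(n+1)}{(1-\epsilon)n}}\sum_{t=1}^{2N}\Big(1-\frac t{2N}\Big)(t+1)
=\Big[\tfrac23e^{\frac\eta{1-\epsilon}}+o(1)\Big]N^2 .
\]
The bracket is eventually below a constant smaller than one. This again contradicts Eq.~\eqref{eq:sumrule}.
\end{proof}

Ref.~\onlinecite{cdc} introduced the length $\xi(t)=\ln t/\ln\lambda(t)$, and argued that weak bonds restrict it to grow as a power of $t$. Theorem~\ref{th:lambda} gives $\xi(t)=O(\ln^2t)$ for Haar qubits, along a sequence of times. These results concern the disorder average, to which rare samples contribute. They do not exclude random-matrix gap ratios in a typical sample.

\section{Bottleneck picture}
\label{sec:bottle}
\emph{An exact golden rule ---}
Consider qubits. Let $U_0$ be the circuit in which site $m$ is frozen, that is, $u_m$ is replaced by ${\rm diag}(u_{++},u_{--})/|u_{++}|$. Define $U_0(w)$ from $U(w)$ in the same way. For all $t\ge1$, and for all values of the other gates,
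\begin{equation}
\label{eq:golden}
\big\langle U(w)^t\,U_0(w)^{-t}\big\rangle_w=e^{-\gamma_mt/2}\,\openone .
\end{equation}
To see this, take $P=P_+$. The operator $U_0(w)^{-t}P_+$ does not depend on $w$, so the average selects the constant term~\eqref{eq:frozen}. This gives $|u_{++}|^tP_+$. The operator $U_0(w)^{-t}P_-$ is proportional to $w^{-2t}$. The average then selects the top coefficient of $U(w)^t$, which is the other frozen history. This gives $|u_{--}|^tP_-$, and proves Eq.~\eqref{eq:golden}.

Since $\gamma_m\simeq|u_{+-}|^2$ for a nearly diagonal gate, the decay rate is the square of the perturbation. This holds whether or not the rest of the chain thermalizes.

Write $\cU O=U^\dagger OU$, and similarly $\cU_0$, with the argument $w$ left implicit. Equation~\eqref{eq:golden} shows that the operator $Y=U^t-U_0^t$ obeys $\langle YY^\dagger\rangle_w=2(1-e^{-\gamma_mt/2})\le\gamma_mt$. Moreover $\cU^tO-\cU_0^tO=Y^\dagger OU^t+U_0^{-t}OY$. For any operator $O$ independent of $w$, it follows that
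\begin{equation}
\label{eq:heis}
\big\langle\|\cU^tO-\cU_0^tO\|^2\big\rangle_w\le4\gamma_mt\,\|O\|^2 .
\end{equation}

\emph{Entanglement growth ---}
We return to general $q$. Let $S_n(t)$ be the R\'enyi entropy across a link, either of $U^t\ket\phi$ for a fixed product state $\ket\phi$, or of the operator $U^t$. The second case is the first one with an ancilla maximally entangled with each site. We set $d=q$ for states and $d=q^2$ for operators.

\begin{theorem}
\label{th:renyi}
For every $n>1$ and $t\ge1$, uniformly in $L$, in the link and in the couplings,
\begin{equation}
\E S_n(t)\le\frac{n}{n-1}\,C\,t^{b/(b+1)} .
\end{equation}
The exponent is $1-1/q$ in the Haar circuit and $1/3$ in the real circuit. For Haar qubits, $\E S_\infty(t)\le2\sqrt{t\ln d}+\ln(2d)$.
\end{theorem}

The proof bounds the largest Schmidt weight by a rare history, as was done for charge-conserving circuits in Refs.~\onlinecite{rpk,huang}. Here other histories could cancel the frozen one. We rule this out with Herman's subharmonicity argument~\cite{herman}, and then optimize the position of the bottleneck as in Ref.~\onlinecite{nrh}.

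\begin{proof}
At each site, choose a level on which $\ket\phi$ has weight at least $1/q$, and define $\gamma_j$ with that level. Let $m$ minimize $\gamma_j$ among the first $\ell$ sites to the right of the link. Set
\[
\ket\chi=\frac{PV^t\ket\phi}{\|P\ket\phi\|},\qquad f(w)=\bra\chi U(w)^t\ket\phi .
\]
The state $\ket\chi$ does not depend on $w$, so $f$ is a polynomial. By Eq.~\eqref{eq:frozen}, $|f(0)|^2\ge e^{-\gamma_mt}/q$. Jensen's formula gives
\[
\langle\ln|f(w)|^2\rangle_w\ge\ln|f(0)|^2\ge-\gamma_mt-\ln q .
\]
The state $\ket\chi$ factorizes across the link $(m-1,m)$. Its Schmidt rank across the chosen link is therefore at most $d^\ell$. This implies $|f(w)|^2\le d^\ell e^{-S_\infty}$, where $S_\infty$ is evaluated for $U(w)$. Hence
\begin{equation}
\E S_\infty(t)\le\ell\ln d+\ln q+t\,\E\min_{j\le\ell}\gamma_j .
\end{equation}
If fewer than $\ell$ sites lie to the right of the link, this bound holds trivially. We now use Eq.~\eqref{eq:min} with $\ell=\lceil t^{b/(b+1)}\rceil$, together with $S_n\le\frac n{n-1}S_\infty$. The explicit bound follows from $\ell=\lceil\sqrt{t/\ln d}\,\rceil$.
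\end{proof}

\emph{Operator spreading ---}
Consider an infinite chain of qubits, and a local operator $O$ supported on sites $j\le0$, with $\|O\|=1$. Write $O(t)=\cU^tO$. Let $\Pi_r$ project on the Pauli strings that act nontrivially on some site $j>r$. This controls out-of-time-order correlators: if $B$ is a unitary supported beyond $r$, then $\|[O(t),B]\|\le2\|\Pi_rO(t)\|$.

Freeze a site $m\ge1$. By Eq.~\eqref{eq:frozen}, $\cU_0^tO$ is supported on sites $j\le m$. It also commutes with $\sigma^z_m$, and so does not depend on $w$. Choosing the best site in $[1,r]$ and using Eqs.~\eqref{eq:heis} and~\eqref{eq:min}, we find
\begin{equation}
\label{eq:cone}
\E\|\Pi_rO(t)\|^2\le C\,t/r^{1/b}.
\end{equation}
In the real circuit, operators therefore spread at most as $t^{1/2}$. Haar qubits have $b=1$ and are again marginal. A single bottleneck then gives no improvement on the linear light cone, and we must add the delays of bottlenecks on all scales.

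\emph{Accumulation of delays ---}
The following theorem states that these delays add up to a vanishing butterfly velocity.

\begin{theorem}
\label{th:vb}
In the Haar qubit circuit, for every $\tau>0$ there are $A,\mu>0$, independent of $O$, such that
\begin{equation}
\label{eq:adm}
\E\|\Pi_rO(t)\|\le Ae^{-\mu r}\quad\text{for } r\ge0,\ t\le\tau r .
\end{equation}
\end{theorem}

\begin{proof}
We hold the gates $u_j,\varphi_j$ with $j\le0$ at arbitrary values and average only over $j>0$. Call $\tau$ \emph{admissible} if Eq.~\eqref{eq:adm} holds uniformly in $O$ and in these fixed gates. Supports grow by at most one site per period, so $\tau=1$ is admissible.

Suppose that the supremum $\tau_*$ of admissible values is finite. Set $\Lambda=(128\,e^{4\tau_*})^2$ and $\eta=1/(2\Lambda)$. We show that if $\tau$ is admissible, so is every positive number below $\tau'=\tau+\eta$. As $\eta$ depends only on $\tau_*$, this is a contradiction.

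(a) Let $T$ be a large integer. Let $m\ge1$ be the first site with $\gamma_m\le1/(\Lambda T)$, and let $\cU_0$ freeze that site. We have $\mathbb P(m>r)=e^{-r/\Lambda T}$, and hence $\E e^{\eta m/T}\le4$. Define
\[
O_k=\cU_0^{kT}O,\qquad X_k=(\cU^T-\cU_0^T)O_k .
\]
Telescoping gives
\begin{equation}
\label{eq:tele}
O(nT)=O_n+\sum_{k=0}^{n-1}\cU^{(n-k-1)T}X_k .
\end{equation}
The operator $X_k$ is supported on sites $j\le m+T$ and depends only on the gates there. The map $\cU^T-\cU_0^T$ annihilates operators supported on $j\le m-T-1$. Since $O_k$ does not depend on $w$, Eq.~\eqref{eq:heis} yields
\begin{equation}
\label{eq:source}
\langle\|X_k\|\rangle_w\le2\Lambda^{-1/2}\,\|\Pi_{m-T-1}O_k\| .
\end{equation}

(b) The bound at $\tau$ carries over to the frozen circuit. The map $\cU-\cU_0$ annihilates operators supported on $j\le m-2$. When $m>r\ge1$, telescoping one period at a time gives
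\[
\|\Pi_r\cU_0^sO\|\le\|\Pi_rO(s)\|+2\sum_{s'<s}\|\Pi_{r-1}O(s')\| .
\]
Admissibility of $\tau$ then implies, with $A'$ independent of $T$,
\begin{equation}
\label{eq:early}
\E\big[1_{m>r}\|\Pi_r\cU_0^sO\|\big]\le A'e^{-\mu r/2}
\quad\text{if } s\le\tau(r-1).
\end{equation}

(c) We claim that, for $T$ large enough,
\begin{equation}
\label{eq:M}
\E\sum_{k\ge0}e^{-k}\,\|X_k\|\,e^{\tau'(m+T)/T}\le\tfrac12 .
\end{equation}
Consider first the terms with $kT\ge\tau(m-3T)$. Their weights $e^{-k}$ sum to at most $2e^{3\tau-\tau m/T}$. By Eq.~\eqref{eq:source}, they contribute at most
\[
4\Lambda^{-1/2}e^{3\tau+\tau'}\,\E e^{\eta m/T}\le32\,e^{4\tau}\Lambda^{-1/2}\le\tfrac14 .
\]
In the other terms $m>3T$. Equation~\eqref{eq:early} applies to each value of $m$, with $r=m-T-1\ge2T$ and $s=kT$. These terms contribute at most
\[
4\Lambda^{-1/2}A'\sum_{r\ge2T}e^{-\mu r/2}\,e^{\tau'(r+2T+1)/T},
\]
which tends to zero as $T\to\infty$. We fix $T$ such that Eq.~\eqref{eq:M} holds and $\tau'/T\le\mu/2$.

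(d) The first term of Eq.~\eqref{eq:tele} obeys, for all integers $r$,
\begin{equation}
\label{eq:first}
e^{\tau'r/T}\,\E\|\Pi_rO_n\|\le A_1e^n,\qquad A_1=\max(A',e^\tau).
\end{equation}
This is immediate for $r\le0$. For $r\ge1$, the operator $\Pi_rO_n$ vanishes unless $m>r$. If $nT\le\tau(r-1)$, we use Eq.~\eqref{eq:early}. Otherwise we use $\mathbb P(m>r)\le e^{-\eta r/T}$ and $e^{\tau r/T}\le e^{n+\tau}$.

(e) Let $H_n$ be the supremum of $e^{\tau'r/T}\E\|\Pi_rO(nT)\|$ over $r$, over $O$ and over the fixed gates. Conditionally on $m$ and on the gates with $j\le m+T$, the remaining gates are i.i.d. Each $X_k$ is thus a new initial operator of the same kind as $O$, shifted by $m+T$. Equations~\eqref{eq:tele}, \eqref{eq:M} and~\eqref{eq:first} give
\[
e^{-n}H_n\le A_1+\tfrac12\max_{n'<n}e^{-n'}H_{n'} .
\]
Since $H_0\le1$, induction gives $H_n\le2A_1e^n$.

For general $t$, let $n=\lfloor t/T\rfloor$. Then $\|\Pi_rO(t)\|\le\|\Pi_{r-T}O(nT)\|$, so
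\[
\E\|\Pi_rO(t)\|\le2A_1e^{\tau'}e^{(t-\tau'r)/T}.
\]
Every positive number below $\tau'$ is therefore admissible.
\end{proof}

\section{Changing the gates}
\label{sec:gates}
Ref.~\onlinecite{mace} modified the uniform model in two ways in order to remove its bottlenecks. We examine both, and then turn to real gates.

\emph{Fixed couplings ---}
Setting $J_j=\overline J$ on every bond eliminates weak bonds. It does not eliminate nearly frozen sites. Theorems~\ref{th:sff}--\ref{th:vb} hold for every $\overline J$, including the maximally entangling value $\pi/4$. The Haar qubit circuit thus has no ballistic regime at any coupling. This is compatible with the thermal gap ratios observed for that model. It does show that sub-ballistic growth cannot, by itself, locate the uniform model near the MBL transition.

\emph{Qutrits and beyond ---}
By Eq.~\eqref{eq:kappa}, the product of freezing cost and ramp gain scales as $t\kappa_t\sim q!\,t^{2-q}$. It vanishes at late times for every $q\ge3$, and Eq.~\eqref{eq:super} no longer obstructs the ramp. This gives an exact distinction between qubits and qutrits, in line with the numerical contrast reported in Refs.~\onlinecite{mace,cdc}.

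R\'enyi entropies with $n>1$ nevertheless remain sub-ballistic at every $q$. The heuristic weak-bond exponent of Ref.~\onlinecite{cdc} is $b=(q-1)^2/2$, whereas a frozen level has $b=q-1$. For qutrits the two agree, and Theorem~\ref{th:renyi} proves the corresponding bound $t^{2/3}$. For $q\ge4$, the proved bound is slower than the weak-bond estimate. For instance, $q=4$ gives $t^{3/4}$ instead of $t^{9/11}$.

\emph{Real gates ---}
In the real circuit, frozen sites have the exponent $b=1/2$ that Ref.~\onlinecite{mace} assigned to weak bonds. Both predictions of the bottleneck theory then hold as upper bounds: $t^{1/3}$ for R\'enyi entropies with $n>1$, and $t^{1/2}$ for the size of an operator. In addition, $\lambda(t)$ does not approach its ergodic value at any coupling. Along a sequence of times, it lies asymptotically at least halfway to its MBL value on a logarithmic scale.

\section{Conclusion}
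\label{sec:concl}
Averaging over one phase isolates the history in which a site stays frozen. This turns the bottleneck picture of the random phase circuit into exact statements, with no small parameter and no assumption of thermalization. For Haar qubits, frozen sites are marginal both for the form factor and for operator spreading. They make the Thouless time exponential along a sequence of sizes, and they force the butterfly velocity to vanish. With real gates, they give the $t^{1/3}$ bound on R\'enyi entanglement.

For the original uniform model, our exponent $1/2$ falls short of the predicted $1/3$. The method does not extend to weak bonds, because no random phase counts how many times a bond acts. Proving a golden rule for such a bond, and obtaining matching lower bounds, are the natural next steps.

\end{document}
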